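\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title[Local statistics of Schmidt eigenvalues]{A short proof of the local
limit laws for the Schmidt eigenvalues of a random pure state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schmidt eigenvalues of a random bipartite pure state form the fixed trace
Laguerre unitary ensemble (LUE). Liu and Zhou showed that the correlation
functions of this ensemble, and of the bounded trace LUE, have the sine, Airy
and Bessel limits of the ordinary LUE. We deduce all six statements from one
elementary lemma, using the classical limits of the Laguerre kernel at real
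points only. The convergence is locally uniform in every case.
\end{abstract}

\maketitle

\section{Introduction and main results}

The entanglement of a pure state of a bipartite quantum system is described by
its Schmidt eigenvalues, that is, by the spectrum of the reduced density
matrix. Let the state be uniformly distributed on the unit sphere of
$\mathbb C^N\otimes\mathbb C^M$, where $\alpha=M-N\ge0$. The Schmidt
eigenvalues then lie on the simplex $\sum x_j=1$ and have a density
proportional to
\[
V(x_1,\dots,x_N)=\prod_{j<k}(x_j-x_k)^2\prod_{j=1}^Nx_j^\alpha ,
\]
see \cite{ZS}. From now on $\alpha>-1$ is any fixed real number, and
\[
r=\frac{N+\alpha}{4},\qquad m=4Nr=N(N+\alpha).
\]
The Laguerre unitary ensemble (LUE), the fixed trace LUE and the bounded trace
LUE are the probability distributions
\begin{equation}\label{ensembles}
\frac{V}{Z}\,e^{-4N\sum x_j},\qquad
\frac{V}{Z_\delta}\,\delta\Big(r-\sum x_j\Big),\qquad
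\frac{V}{Z_\theta}\,\theta\Big(r-\sum x_j\Big)
\end{equation}
on $(0,\infty)^N$, with $\theta$ the indicator function of $[0,\infty)$. The
second one is the law of the Schmidt eigenvalues multiplied by $r$. For $n<N$,
integrating out $x_{n+1},\dots,x_N$ in \eqref{ensembles} and multiplying by
$N!/(N-n)!$ gives the correlation functions $R_n$, $R_n^\delta$ and
$R_n^\theta$. Mehta's problem of the equivalence of ensembles
\cite[Ch.~27]{Mehta} asks whether a trace constraint leaves the local limits of
such functions unchanged.

We first recall these limits for the LUE. In terms of the orthonormal Laguerre
functions
$\varphi_k(\xi)=\big(k!/\Gamma(k+\alpha+1)\big)^{1/2}
\xi^{\alpha/2}e^{-\xi/2}L_k^\alpha(\xi)$, one has \cite{Mehta}
\begin{equation}\label{det}
R_n(x_1,\dots,x_n)=\det[K_N(x_j,x_k)]_{j,k=1}^n,\qquad
K_N(x,y)=4N\sum_{k=0}^{N-1}\varphi_k(4Nx)\varphi_k(4Ny).
\end{equation}
Let $\psi(u)=\frac2\pi\sqrt{(1-u)/u}$ be the Marchenko--Pastur density, and let
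\begin{gather*}
K_{\sin}(s,t)=\frac{\sin\pi(s-t)}{\pi(s-t)},\qquad
K_{\mathrm{Airy}}(s,t)=\frac{\Ai(s)\Ai'(t)-\Ai(t)\Ai'(s)}{s-t},\\
K_{J_\alpha}(s,t)=\frac{J_\alpha(\sqrt s)\sqrt t\,J_\alpha'(\sqrt t)
-J_\alpha(\sqrt t)\sqrt s\,J_\alpha'(\sqrt s)}{2(s-t)} .
\end{gather*}
As $N\to\infty$,
\begin{align}
\frac1{N\psi(u)}K_N\Big(u+\frac s{N\psi(u)},u+\frac t{N\psi(u)}\Big)
&=K_{\sin}(s,t)+o(1),\label{sine}\\
\frac1{(2N)^{2/3}}K_N\Big(1+\frac s{(2N)^{2/3}},1+\frac t{(2N)^{2/3}}\Big)
&=K_{\mathrm{Airy}}(s,t)+o(1),\label{airy}\\
\frac1{16N^2}K_N\Big(\frac s{16N^2},\frac t{16N^2}\Big)
&=K_{J_\alpha}(s,t)+o(1)\,(st)^{\alpha/2}.\label{bessel}
\end{align}
Each $o(1)$ is uniform for $u$ in compact subsets of $(0,1)$ and for bounded
real $s,t$, which in \eqref{bessel} are positive. These limits are classical
\cite{NW,Forrester}. With the stated uniformity they are the case $Q(x)=x$ of
\cite[Theorem~2.8]{Vanlessen}.

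In the two theorems, $n\ge1$ is fixed and $N\to\infty$.

\begin{theorem}\label{fixed}
The correlation functions of the fixed trace LUE behave as follows.

\textup{(i)} The bulk: uniformly for $u$ in compact subsets of $(0,1)$ and
$t_1,\dots,t_n$ in compact subsets of $\mathbb R$,
\[
\frac1{(N\psi(u))^n}R_n^\delta\Big(u+\frac{t_1}{N\psi(u)},\dots,
u+\frac{t_n}{N\psi(u)}\Big)\longrightarrow\det[K_{\sin}(t_j,t_k)]_{j,k=1}^n .
\]

\textup{(ii)} The soft edge: uniformly for $t_1,\dots,t_n$ in compact subsets
of $\mathbb R$,
\[
\frac1{(2N)^{2n/3}}R_n^\delta\Big(1+\frac{t_1}{(2N)^{2/3}},\dots,
1+\frac{t_n}{(2N)^{2/3}}\Big)\longrightarrow
\det[K_{\mathrm{Airy}}(t_j,t_k)]_{j,k=1}^n .
\]

\textup{(iii)} The hard edge: uniformly for $t_1,\dots,t_n$ in bounded subsets
of $(0,\infty)$,
\[
\frac1{(16N^2)^n}R_n^\delta\Big(\frac{t_1}{16N^2},\dots,\frac{t_n}{16N^2}\Big)
=\det[K_{J_\alpha}(t_j,t_k)]_{j,k=1}^n+o(1)\,(t_1\cdots t_n)^\alpha .
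\]
\end{theorem}

\begin{theorem}\label{bounded}
Statements \textup{(i)--(iii)} also hold with $R_n^\theta$ in place of
$R_n^\delta$.
\end{theorem}

These limits are due to Liu and Zhou \cite{LZ}. They state
Theorem~\ref{fixed}(ii) and Theorem~\ref{bounded} after integration against a
function $f\in C_c(\mathbb R^n)$. That form follows at once from the one above,
since $t^\alpha$ is integrable at $0$. They state Theorem~\ref{fixed}(iii)
without the factor $(t_1\cdots t_n)^\alpha$. The factor can be dropped if
$\alpha\ge0$, and for every $\alpha$ on compact subsets of $(0,\infty)$. If
$-1<\alpha<0$, uniformity up to the origin must be understood with this factor,
as it fails otherwise (Remark~\ref{weight}).

The proof in \cite{LZ} consists of four separate arguments, and we know of no
later one. In the bulk it follows the work of G\"otze and Gordin \cite{GG} on
the Gaussian case. The sine limit is extended to complex points by going through
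the Riemann--Hilbert analysis of \cite{Vanlessen}, and the tail of a Fourier
integral is controlled by the outer asymptotics of the Laguerre polynomials and
an integral formula for $K_N$. The soft edge is treated by concentration of the
trace, the hard edge by a series expansion, and the bounded trace ensemble by a
second concentration argument.

Here all four are replaced by Lemma~\ref{transfer}: a local limit of the LUE
survives the trace constraint if it is unchanged by the real dilations
$x\mapsto e^{w/N}x$. No asymptotic formula for Laguerre polynomials at complex
points is needed. Instead we use that dilations act on the first $N$ of these
polynomials through a constant bidiagonal matrix of norm $O(N)$. This bounds
$R_n$ at complex points by the LUE density at real points, and Vitali's theorem
then supplies the convergence.

Several ingredients are borrowed. Laplace inversion is the standard way of fixing
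the trace, see \cite{AV,GG,LZ} and the references in \cite[Sect.~2.1]{FN}. The
parabolic contour is familiar from numerical Laplace inversion \cite{WT}. The
dilation formula is a matrix form of the multiplication theorem for Laguerre
polynomials. Exponential bounds and normal families are the basis of Lubinsky's
approach to universality for reproducing kernels \cite{Lubinsky}; see also
\cite{ALS}.

Section~\ref{sec:bulk} contains Lemma~\ref{transfer} and its application to the
bulk. Sections~\ref{sec:soft} and~\ref{sec:hard} check its hypotheses at the two
edges, and Section~\ref{sec:bounded} treats the bounded trace.

\section{Proof of Theorem \ref{fixed}: the bulk}\label{sec:bulk}

For a vector $x$ with positive entries, $|x|$ denotes their sum. Logarithms and
powers are principal. By \eqref{det}, for $x\in(0,\infty)^n$ the function
$z\mapsto R_n(zx)$ is holomorphic in $\mathbb C\setminus(-\infty,0]$.

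\subsection{A contour integral relating $R_n^\delta$ to $R_n$}

Let $\mathcal C$ be the parabola $z=(1+i\tau)^2$, with $\tau$ running from
$-\infty$ to $\infty$. Hankel's formula \cite[\S12.22]{WW} reads
\begin{equation}\label{hankel}
\frac1{2\pi i}\int_{\mathcal C}e^{az}z^{-d}\,dz=\frac{a^{d-1}}{\Gamma(d)},
\qquad a,d>0.
\end{equation}
For an integer $\ell$, put
\[
I_\ell(x)=\frac{\Gamma(m)}{m^{m-1}}\,\frac1{2\pi i}
\int_{\mathcal C}e^{mz}z^{\ell-m}R_n(zx)\,dz .
\]

\begin{proposition}\label{contour}
If $x\in(0,\infty)^n$ and $|x|<r$, then $R_n^\delta(x)=I_n(x)$.
\end{proposition}

\begin{proof}
Expand $V$ in powers of the remaining variables $y_1,\dots,y_{N-n}$:
\[
\frac{N!}{(N-n)!}\,V(x,y)=\sum_b q_b(x)\prod_{j=1}^{N-n}
\frac{y_j^{b_j-1}}{\Gamma(b_j)} .
\]
The sum is finite and $b_j\ge\alpha+1>0$. As $V$ is homogeneous of degree
$m-N$, the coefficient $q_b$ is homogeneous of degree $m-n-|b|$. Let $h=r-|x|$.
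Integrating over $y$ by Euler's and Dirichlet's integrals, we get
\begin{equation}\label{sums}
ZR_n(x)=e^{-4N|x|}\sum_b\frac{q_b(x)}{(4N)^{|b|}},\qquad
Z_\delta R_n^\delta(x)=\sum_bq_b(x)\frac{h^{|b|-1}}{\Gamma(|b|)} .
\end{equation}
By homogeneity and $m=4Nr$, the first formula gives
\begin{equation}\label{dilated}
Z\,e^{mz}z^{n-m}R_n(zx)=e^{4Nhz}\sum_b\frac{q_b(x)}{(4Nz)^{|b|}} .
\end{equation}
By \eqref{hankel} and the second formula, applying
$\frac1{2\pi i}\int_{\mathcal C}dz$ to the right side yields
$Z_\delta R_n^\delta(x)/(4N)$. To find the constant, take $n=0$ in \eqref{sums}.
Then $R_0=R_0^\delta=1$, $h=r$ and $|b|=m$ for all $b$, so
$4NZ/Z_\delta=\Gamma(m)/m^{m-1}$.
\end{proof}

\subsection{A bound for $R_n$ in the complex plane}

\begin{lemma}\label{growth}
For $N\ge|\alpha|$, $x\in(0,\infty)^n$ and $z\in\mathbb C\setminus(-\infty,0]$,
\[
|R_n(zx)|\le n!\,\exp\big(6nN|\log z|+4N|x|(1-\Re z)\big)
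\prod_{j=1}^nK_N(x_j,x_j).
\]
\end{lemma}

\begin{proof}
Let $\varphi=(\varphi_0,\dots,\varphi_{N-1})^T$ and
$p(\xi)=e^{\xi/2}\varphi(\xi)$. The identity
$\xi\frac{d}{d\xi}L_k^\alpha=kL_k^\alpha-(k+\alpha)L_{k-1}^\alpha$
\cite[(5.1.14)]{Szego} says that $\xi p'(\xi)=Bp(\xi)$, where $B$ is the
bidiagonal matrix with entries
\[
B_{kk}=k+\frac\alpha2,\qquad B_{k,k-1}=-\sqrt{k(k+\alpha)} .
\]
Hence $p(z\xi)=e^{B\log z}p(\xi)$ for $\xi>0$. The entries of $B$ have modulus
at most $3N/2$, so its Euclidean operator norm is at most $3N$. Therefore
\[
\|\varphi(z\xi)\|^2\le e^{6N|\log z|+\xi(1-\Re z)}\|\varphi(\xi)\|^2 .
\]
By the Cauchy--Schwarz inequality, each of the $n!$ terms of
$\det[K_N(zx_j,zx_k)]$ has modulus at most $\prod_j4N\|\varphi(4Nzx_j)\|^2$.
Since $4N\|\varphi(4Nx_j)\|^2=K_N(x_j,x_j)$, the claim follows.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{transfer}
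Let $x=x^{(N)}\in(0,2]^n$ and $\kappa_N>0$ be given for all large $N$, and let
$\lambda\in\mathbb R$. Suppose that
\begin{enumerate}
\item[(a)] $\kappa_N\prod_{j=1}^nK_N(x_j,x_j)$ is bounded;
\item[(b)] $\kappa_NR_n(e^{w/N}x)\to\lambda$ for every real $w$.
\end{enumerate}
Then $\kappa_NI_\ell(x)\to\lambda$ for every fixed $\ell$. In particular,
$\kappa_NR_n^\delta(x)\to\lambda$.
\end{lemma}

\begin{proof}
Put $F_N(w)=\kappa_NR_n(e^{w/N}x)$. If $|w|\le A\le N$, then
$N|1-e^{w/N}|\le2A$. So Lemma~\ref{growth} and (a) show that on any fixed disc
$|w|<A$ the functions $F_N$ are, for large $N$, holomorphic and uniformly
bounded. By (b) and Vitali's theorem,
\begin{equation}\label{vitali}
F_N\to\lambda\quad\text{uniformly on compact subsets of }\mathbb C .
\end{equation}
Parametrize $\mathcal C$ by $z=(1+iv/N)^2$. Then $dz=(2i/N)z^{1/2}dv$ and
\[
\kappa_NI_\ell(x)=\frac{\Gamma(m)e^m}{\pi Nm^{m-1}}\int_{-\infty}^\infty
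e^{m(z-1)}z^{\ell+\frac12-m}F_N(N\log z)\,dv .
\]
The factor in front tends to $\sqrt{2/\pi}$ by Stirling's formula. For fixed $v$
we have $N\log z\to2iv$ and $m(z-1-\log z)\to-2v^2$, so by \eqref{vitali} the
integrand tends to $\lambda e^{-2v^2}$. Moreover, for all real $v$,
\[
|z|\ge1,\qquad 1-\Re z=v^2/N^2,\qquad N|\log z|\le2|v| .
\]
Thus by Lemma~\ref{growth} and (a), for large $N$ the modulus of the integrand
is at most
\[
C\exp\Big(-\frac{mv^2}{N^2}+12n|v|+\frac{8nv^2}{N}\Big)
\le C\exp\Big(12n|v|-\frac{v^2}2\Big),
\]
with $C$ independent of $N$ and $v$. Dominated convergence gives
\[
\kappa_NI_\ell(x)\longrightarrow
\lambda\sqrt{\frac2\pi}\int_{-\infty}^\infty e^{-2v^2}dv=\lambda .
\]
Finally, $|x|\le2n<r$ for large $N$, so Proposition~\ref{contour} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}\textup{(i)}]
The limit is continuous, so by compactness it suffices to prove convergence
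along arbitrary sequences $u_N\to u\in(0,1)$ and $t^{(N)}\to t\in\mathbb R^n$.
Put $c_N=N\psi(u_N)$, $x_j=u_N+t_j^{(N)}/c_N$ and $\kappa_N=c_N^{-n}$. Condition
(a) follows from \eqref{sine}. For real $w$,
\[
c_N\big(e^{w/N}x_j-u_N\big)=e^{w/N}t_j^{(N)}+c_Nu_N\big(e^{w/N}-1\big)
\longrightarrow t_j+wu\psi(u).
\]
In the limit the dilation shifts all the $t_j$ by the same amount. The sine
kernel is translation invariant, so \eqref{sine} gives (b) with
$\lambda=\det[K_{\sin}(t_j,t_k)]$. Now apply Lemma~\ref{transfer}.
\end{proof}

\section{Proof of Theorem \ref{fixed}: the soft edge}\label{sec:soft}

As before, it suffices to consider a sequence $t^{(N)}\to t\in\mathbb R^n$. Put
$c_N=(2N)^{2/3}$, $x_j=1+t_j^{(N)}/c_N$ and $\kappa_N=c_N^{-n}$. Since
$c_N=o(N)$, for real $w$ we have
\[
c_N\big(e^{w/N}x_j-1\big)=e^{w/N}t_j^{(N)}+c_N\big(e^{w/N}-1\big)
\longrightarrow t_j .
\]
Hence \eqref{airy} gives (a) and (b) with
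$\lambda=\det[K_{\mathrm{Airy}}(t_j,t_k)]$, and Lemma~\ref{transfer}
proves~(ii).\qed

\section{Proof of Theorem \ref{fixed}: the hard edge}\label{sec:hard}

Write $J_\alpha(\sqrt s)=s^{\alpha/2}g(s)$ with $g$ entire. Then
\[
G(s,t):=(st)^{-\alpha/2}K_{J_\alpha}(s,t)
=\frac{g(s)\,tg'(t)-g(t)\,sg'(s)}{s-t}
\]
extends continuously to $[0,\infty)^2$. Let $t^{(N)}\in(0,\infty)^n$ converge to
$t\in[0,\infty)^n$, and put
\[
x=\frac{t^{(N)}}{16N^2},\qquad
\kappa_N=(16N^2)^{-n}\big(t_1^{(N)}\cdots t_n^{(N)}\big)^{-\alpha},\qquad
\lambda=\det[G(t_j,t_k)] .
\]
By compactness, (iii) amounts to $\kappa_NR_n^\delta(x)\to\lambda$ for all such
sequences. From \eqref{bessel} we get (a), and also, for real $w$,
\[
\kappa_NR_n(e^{w/N}x)=e^{n\alpha w/N}
\det\big[G\big(e^{w/N}t_j^{(N)},e^{w/N}t_k^{(N)}\big)+o(1)\big]
\longrightarrow\lambda .
\]
This is (b), and Lemma~\ref{transfer} proves (iii).\qed

\begin{remark}\label{weight}
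The factor $(t_1\cdots t_n)^\alpha$ is necessary when $-1<\alpha<0$. Take $n=1$,
fix $N$, and let $x\downarrow0$. From $L_k^\alpha(0)=\binom{k+\alpha}{k}$ and the
series for $J_\alpha$ one finds
\[
R_1(x)\sim\frac{(4N)^{\alpha+1}\Gamma(N+\alpha+1)}
{\Gamma(N)\Gamma(\alpha+1)\Gamma(\alpha+2)}\,x^\alpha,\qquad
G(0,0)=\frac{4^{-\alpha-1}}{\Gamma(\alpha+1)\Gamma(\alpha+2)} .
\]
The leading terms of both sums in \eqref{sums} are those with
$|b|=m-1-\alpha$. Comparing them gives
\begin{align*}
\lim_{t\downarrow0}\frac{R_1^\delta\big(t/(16N^2)\big)}{16N^2K_{J_\alpha}(t,t)}
&=\frac{\Gamma(m)}{m^{\alpha+1}\Gamma(m-1-\alpha)}\cdot
\frac{\Gamma(N+\alpha+1)}{N^{\alpha+1}\Gamma(N)}\\
&=1+\frac{\alpha(\alpha+1)}{2N}+O(N^{-2}).
\end{align*}
For large $N$ this differs from $1$. The error in (iii) is then of exact order
$t^\alpha$ as $t\downarrow0$, and so it is unbounded.
\end{remark}

\section{Proof of Theorem \ref{bounded}}\label{sec:bounded}

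Keep the notation of the proof of Proposition~\ref{contour}. Dirichlet's
integral over $\{|y|\le h\}$ gives
\[
Z_\theta R_n^\theta(x)=\sum_bq_b(x)\frac{h^{|b|}}{\Gamma(|b|+1)} .
\]
By \eqref{hankel}, the same sum results from dividing \eqref{dilated} by $z$ and
applying $\frac1{2\pi i}\int_{\mathcal C}dz$. The case $n=0$ shows that
$Z/Z_\theta=\Gamma(m+1)/m^m=\Gamma(m)/m^{m-1}$. Therefore
\[
R_n^\theta(x)=I_{n-1}(x)\qquad\text{for }x\in(0,\infty)^n,\ |x|<r .
\]
Conditions (a) and (b) concern only the LUE, and they have been verified in all
three regimes. Lemma~\ref{transfer} with $\ell=n-1$ finishes the proof.\qed

\end{document}
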